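\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{PROP}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\rato}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\title[A short proof of primitivity]{A short proof of the primitivity of loxodromic transformations of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo Bianco proved that a bimeromorphic transformation of an irreducible symplectic manifold with a dynamical degree $>1$ preserves no fibration, has finitely many periodic hypersurfaces, and has a Zariski-dense generic orbit. We give a short proof of this theorem. The main simplification is to compare \emph{pointed} fibres up to projective equivalence, which makes Hilbert schemes, canonical models and isotriviality unnecessary. The bound on the number of periodic hypersurfaces improves to $b_2-4$.
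\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An \textbf{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)=\C\sigma$, where $\sigma$ is non-degenerate at every point. The Beauville-Bogomolov form gives $H^{1,1}(X,\R)$ a Hodge index theorem, so that the bimeromorphic transformations of $X$ can be studied much like automorphisms of surfaces.

Let $f$ be a bimeromorphic transformation of a compact K\"ahler manifold $M$. Its \textbf{dynamical degrees} are the growth rates
$$\lambda_p(f)=\limsup_{k\to+\infty}\big\|(f^k)^*|_{H^{p,p}(M)}\big\|^{1/k},\qquad 0\leq p\leq \dim M.$$
An \textbf{invariant fibration} is a dominant meromorphic map $\pi\colon M\rato B$ with connected fibres, where $B$ is a compact K\"ahler manifold and $0<\dim B<\dim M$, such that $\pi\circ f=g\circ\pi$ for some bimeromorphic $g\colon B\rato B$. When there is no such map, $f$ is called \textbf{primitive}. A hypersurface, always assumed irreducible, is \textbf{periodic} if it is its own strict transform under a positive iterate of $f$. A point is \emph{very general} if it lies outside a countable union of proper closed analytic subsets, and the \emph{generic orbit} is the forward orbit of a very general point.

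Our purpose is to give a short proof of the following result of Lo Bianco \cite{LB}.

\begin{THM}
Let $f$ be a bimeromorphic transformation of an irreducible symplectic manifold $X$, projective or not. If $\lambda_p(f)>1$ for some $p$, then
\begin{enumerate}
\item $f$ is primitive;
\item the number of periodic hypersurfaces is at most $b_2(X)-4$;
\item the orbit of a very general point is Zariski-dense in $X$.
\end{enumerate}
\end{THM}

\begin{rem}
The bound in \cite{LB} is $\dim X+b_2(X)-2$, and it is deduced from point (1) and a theorem of Cantat \cite{Ca10}. Our proof of point (2) uses neither.
\end{rem}

We keep Lo Bianco's plan for point (1): the generic orbit is dense, the fibres of an invariant fibration would be of general type, and these two facts are incompatible. The incompatibility is the core of the proof. It is expressed by the next statement, which also comes from \cite{LB}.

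\begin{PROP}
Let $\nu\colon Y\to B$ be a surjective morphism with connected fibres between projective manifolds, with $\dim B<\dim Y$. Assume that the general fibre is of general type: for some $m\geq 1$, the system $|mK_{Y_b}|$ maps $Y_b=\nu^{-1}(b)$ birationally onto its image for all $b$ in a dense Zariski-open set. If $f\in\Bir(Y)$ and $g\in\Bir(B)$ satisfy $\nu\circ f=g\circ\nu$, then the generic orbit of $f$ is not Zariski-dense.
\end{PROP}

Lo Bianco first shows that $\nu$ is isotrivial when $g$ has dense orbits, by controlling Hilbert polynomials in a relative scheme of isomorphisms. He then trivializes the family by an \'etale base change and shows that the constant sections descend to periodic subvarieties. Oguiso \cite[\S 2]{Og18} gave a second proof. It also goes through the scheme of isomorphisms and isotriviality, and it uses the existence of relative canonical models and the invariance of plurigenera. The recent paper \cite{Og26} quotes the Proposition and adapts the method of \cite{LB} to Calabi-Yau varieties.

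Our proof differs from these in two places.

First, we never determine the structure of the family. To a point $y\in Y$ we attach the pluricanonical image of its fibre, \emph{marked by the image of $y$}. Up to projective equivalence, this pointed variety is constant along orbits. An equivalence class is a constructible subset of $Y$ which is dense in no general fibre, so it is not dense in $Y$. This is the entire proof of the Proposition. Its tools (linearity on pluricanonical forms, finiteness of automorphisms and Chevalley's theorem) already appear in \cite{LB}; it is the marked point that allows one to drop the rest.

Second, to see that the fibres are of general type, \cite{LB} and \cite{Og26} work with the span of the pull-backs of $NS(B)$ by all the maps $\gamma\circ\pi$, $\gamma\in\Bir(B)$. We use one meromorphic function $h$ instead: the polar divisors of $h$ and $h\circ f$ always add up to a big divisor (Lemma \ref{key}). The same lemma gives the density of orbits.

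Apart from standard facts we quote two theorems, both of which are also used in \cite{LB}: Huybrechts' criterion for bigness (Theorem \ref{big}) and the description of orbit closures by Amerik and Campana (Theorem \ref{closures}).

Sections \ref{degrees} and \ref{symplectic} contain the background and the linear algebra. The Proposition and points (1) and (3) are proved in Section \ref{proofs}, and point (2) in Section \ref{hypersurfaces}. Section \ref{appendix} is optional: it shows that Theorem \ref{closures} can be avoided except for point (3) on non-projective manifolds.

\section{Dynamical degrees}
\label{degrees}

We need a single property of dynamical degrees, their log-concavity: one has $\lambda_{p-1}(f)\lambda_{p+1}(f)\leq\lambda_p(f)^2$ for $0<p<\dim M$. This follows from the inequalities of Khovanskii, Teissier and Gromov; see \cite{Gr}, \cite{DS}. Since $\lambda_0(f)=1$, it gives $\lambda_p(f)\leq\lambda_1(f)^p$. The hypothesis of the Main Theorem therefore means that $\lambda_1(f)>1$. Such a transformation is called \textbf{loxodromic}.

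\section{Irreducible symplectic manifolds}
\label{symplectic}

From now on $X$ is an irreducible symplectic manifold of dimension $2n$, with symplectic form $\sigma$ and K\"ahler form $\omega$. A reference for the basic theory is \cite[Part III]{GHJ}.

\subsection{The Beauville-Bogomolov form}

On $H^{1,1}(X,\R)$, which has dimension $b_2(X)-2$, this form is a positive multiple of
$$q(\alpha,\beta)=\int_X\alpha\,\beta\,(\sigma\bar\sigma)^{n-1}.$$
It has signature $(1,b_2(X)-3)$. We write $q(\alpha)=q(\alpha,\alpha)$, and we evaluate $q$ on divisors through their classes. The following three properties will be used.
\begin{itemize}
\item[(Q1)] If $q(\alpha)\geq 0$, $q(\beta)\geq 0$ and $q(\alpha,\beta)=0$, then $\alpha$ and $\beta$ are linearly dependent.
\item[(Q2)] If $D,D'$ are effective divisors with no common component, then $q(D,D')\geq 0$.
\item[(Q3)] If $D\neq 0$ is effective, then $q(D,\omega)>0$. In particular $[D]\neq 0$.
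\end{itemize}
Property (Q1) holds because every plane meets a negative definite hyperplane non-trivially. For (Q2), integrate the non-negative form $(\sigma\bar\sigma)^{n-1}$ over the effective cycle $D\cdot D'$. For (Q3), note that $\sigma$ has rank $2n-2$ on every tangent hyperplane, so that $\omega(\sigma\bar\sigma)^{n-1}$ is a positive volume form on the smooth part of a hypersurface.

A divisor is \emph{big} if one of its multiples defines a birational map onto its image. The next theorem is due to Huybrechts \cite[Proposition 1, Theorem 2 and its proof]{Hu}; see also \cite[Theorem 4.3(i)]{Bo}.

\begin{thm}
\label{big}
If a divisor $D$ on $X$ satisfies $q(D)>0$ and $q(D,\omega)>0$, then $X$ is projective and $D$ is big.
\end{thm}

\subsection{Loxodromic transformations}

Every bimeromorphic transformation $f$ of $X$ is an isomorphism in codimension $1$, and $f^*$ is an automorphism of the lattice $H^2(X,\Z)$ which preserves $H^{1,1}(X,\R)$ and $q$ \cite[Propositions 21.6 and 25.14]{GHJ}. In particular $(f^k)^*=(f^*)^k$, and $f^*$ acts on divisors by strict transform.

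Suppose that $f$ is loxodromic. The linear algebra below is well known (compare \cite{Og09}, \cite{Ca14}). There is a non-zero $v\in H^{1,1}(X)$ with $f^*v=\lambda v$ and $|\lambda|>1$. The invariance of $q$ forces $q(v,v)=q(v,\bar v)=0$, so the real and imaginary parts of $v$ are isotropic and orthogonal to each other. By (Q1), $v$ is a multiple of a real class. Thus $\lambda$ is real, and we can fix a non-zero $\theta\in H^{1,1}(X,\R)$ with
$$f^*\theta=\lambda\theta,\qquad |\lambda|>1,\qquad q(\theta)=0.$$

\begin{lemma}
\label{negative}
Let $f$ be loxodromic, and let $\alpha\in H^{1,1}(X,\R)$ be a non-zero integral class such that $(f^k)^*\alpha=c\,\alpha$ for some $k\geq1$ and $c\in\R$. Then $q(\alpha,\theta)=0$ and $q(\alpha)<0$.
\end{lemma}

\begin{proof}
The map $(f^k)^*$ induces an automorphism of the infinite cyclic group $\R\alpha\cap H^2(X,\Z)$, so $c=\pm1$. The equality $q(\alpha,\theta)=c\lambda^kq(\alpha,\theta)$ then gives $q(\alpha,\theta)=0$. If we had $q(\alpha)\geq0$, then $\alpha$ would be a multiple of $\theta$ by (Q1), and $c=\lambda^k\neq\pm1$.
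\end{proof}

\section{Proof of the main results}
\label{proofs}

Except in Paragraph \ref{pointed}, $f$ is a loxodromic transformation of $X$.

\subsection{The key lemma}

\begin{lemma}
\label{key}
Let $h$ be a non-constant meromorphic function on $X$, and let $P$ and $P'$ be the polar divisors of $h$ and $h\circ f$. Then
\begin{enumerate}
\item $h\circ f\neq h$;
\item $X$ is projective and $P+P'$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P\neq0$, and $P'=f^*P$ because $f$ is an isomorphism in codimension $1$. The zero divisors of the functions $h-t$, for $t\in\C$, are linearly equivalent to $P$, and no two of them share a component. One of them therefore has no component in common with $P+P'$, and (Q2) gives
$$q(P')=q(P)\geq0,\qquad q(P,P')\geq0.$$
By (Q3) and Lemma \ref{negative}, the classes of $P$ and $P'$ are linearly independent. This proves (1). By (Q1) it also shows that $q(P,P')\neq0$. Hence $q(P+P')>0$, and (2) follows from (Q3) and Theorem \ref{big}.
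\end{proof}

Meromorphic functions will be supplied by the following standard observation, used in the same way in \cite{LB}.

\begin{lemma}
\label{base}
If $\pi\colon X\rato B$ is a dominant meromorphic map to a compact K\"ahler manifold and $\dim B<\dim X$, then $B$ is projective.
\end{lemma}

\begin{proof}
The pull-back of a holomorphic $2$-form on $B$ extends to $X$ by Hartogs' theorem. It is a multiple of $\sigma$ whose kernel contains $\ker d\pi\neq 0$, so it is zero. Thus $H^{2,0}(B)=0$, and $B$ is projective by Kodaira's embedding theorem.
\end{proof}

\subsection{Density of orbits}

\begin{thm}[{\cite[Th\'eor\`eme 4.1]{AC}}]
\label{closures}
For every dominant meromorphic self-map $\varphi$ of a compact K\"ahler manifold $M$, there is a dominant meromorphic map $\tau\colon M\rato T$ to a compact K\"ahler manifold such that $\tau\circ\varphi=\tau$ and such that the fibre of $\tau$ through a very general point is the Zariski closure of the orbit of that point.
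\end{thm}

\begin{proof}[Proof of the Main Theorem, point (3)]
Apply Theorem \ref{closures} to $f$. If $\dim T=\dim X$, then $\tau$ is generically finite, of degree $d$ say, and $f$ permutes the points of a general fibre. Then $f^{d!}$ is the identity, contradicting $|\lambda|>1$. If $0<\dim T<\dim X$, then $T$ has a non-constant rational function $u$ by Lemma \ref{base}, and $u\circ\tau$ contradicts Lemma \ref{key}(1). So $T$ is a point.
\end{proof}

\subsection{Pointed fibres}
\label{pointed}

In this paragraph we use the notation of the Proposition and the Zariski topology. We rely on three classical results.
\begin{itemize}
\item A birational map between projective manifolds induces an isomorphism between their spaces of $m$-canonical forms \cite[Theorem II.8.19, Exercise II.8.8]{Ha}.
\item A projective manifold of general type has finitely many birational transformations \cite[Corollary 14.3]{Ue}.
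\item The image of a constructible set under a morphism of varieties is constructible (Chevalley), and a dense constructible subset of an irreducible variety contains a non-empty open set \cite[Exercises II.3.18, II.3.19]{Ha}.
\end{itemize}

Choose a dense open set $U\subset B$ over which $\nu$ is smooth and the systems $|mK_{Y_b}|$ are birational. For $b\in U$ we have $K_Y|_{Y_b}\cong K_{Y_b}$. After shrinking $U$, there are sections $s_0,\dots,s_N$ of $mK_Y$ on $\nu^{-1}(U)$ which restrict to a basis of $H^0(Y_b,mK_{Y_b})$ for every $b\in U$ \cite[Theorem III.12.8, Corollary III.12.9]{Ha}. On the open set $Y^\circ\subset\nu^{-1}(U)$ where they do not all vanish, they define a morphism
$$\phi=[s_0:\dots:s_N]\colon Y^\circ\to\Pj^N.$$
For $b\in U$, let $Z_b\subset\Pj^N$ be the closure of $\phi(Y_b\cap Y^\circ)$. It is birational to $Y_b$, so all the $Z_b$ are irreducible of the same positive dimension, and each $\Aut(Z_b)$ is finite.

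Put $G=\PGL_{N+1}(\C)$, and define an equivalence relation on $Y^\circ$ by
$$y\sim x\iff\text{there is $A\in G$ with }A(Z_{\nu(y)})=Z_{\nu(x)}\text{ and }A(\phi(y))=\phi(x).$$

\begin{lemma}
\label{classes}
No equivalence class is dense in $Y$.
\end{lemma}

\begin{proof}
Let $S$ be the class of a point $x$, and set
$$Z=Z_{\nu(x)},\qquad R=\{(b,A)\in U\times G\mid A(Z_b)=Z\}.$$
Since $Z_b$ and $Z$ are irreducible of the same dimension, $A(Z_b)=Z$ holds if and only if $A(\phi(y))\in Z$ for all $y\in Y_b\cap Y^\circ$. The complement of $R$ is therefore the image under $\nu\times\mathrm{id}_G$ of the open set
$$\{(y,A)\in Y^\circ\times G\mid A(\phi(y))\notin Z\}.$$
Hence $R$ is constructible. So is $S$, being the projection to $Y^\circ$ of
$$\{(y,A)\in Y^\circ\times G\mid(\nu(y),A)\in R,\ A(\phi(y))=\phi(x)\}.$$

Now fix $b\in U$. Any two points of $S\cap Y_b$ are equivalent, so their images under $\phi$ lie in the same orbit of $\Aut(Z_b)$. Thus $\phi(S\cap Y_b)$ is finite.

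If $S$ were dense, it would contain a non-empty open subset of $Y$, and hence a dense open subset of some fibre $Y_b$ with $b\in U$. The finite set $\phi(S\cap Y_b)$ would then be dense in $Z_b$, which has positive dimension.
\end{proof}

\begin{proof}[Proof of the Proposition]
Choose a dense open set $V\subset Y^\circ$ such that $f|_V$ is an open immersion into $Y^\circ$ and $g$ is regular on $\nu(V)$. Let $y\in V$ and $b=\nu(y)$. Then $g(b)\in U$, and $f$ embeds $V\cap Y_b$ into $Y_{g(b)}$. Both fibres are smooth and connected of the same dimension, so $f$ induces a birational map $Y_b\rato Y_{g(b)}$, and hence an isomorphism between their spaces of $m$-canonical forms. Its matrix in the bases given by the $s_i$ defines an element $A\in G$ such that
$$\phi\circ f=A\circ\phi\quad\text{on }V\cap Y_b.$$
It follows that $A(Z_b)=Z_{g(b)}$ and $A(\phi(y))=\phi(f(y))$. In other words, $y\sim f(y)$.

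The orbit of a very general point stays in $V$. It is therefore contained in a single equivalence class, which is not dense by Lemma \ref{classes}.
\end{proof}

\begin{rem}
The underlying principle is that a fibrewise linear map can have a dense orbit only if the fibres are quasi-homogeneous under a linear group. An analogous principle for linear differential equations is due to Andr\'e \cite{An}.
\end{rem}

\subsection{Proof of primitivity}

The comparison with the canonical divisor in the following proof is the argument of Amerik and Campana \cite[Th\'eor\`eme 2.1, Proposition 3.1]{AC}.

\begin{proof}[Proof of the Main Theorem, point (1)]
Suppose that $\pi\colon X\rato B$ is an invariant fibration, with $\pi\circ f=g\circ\pi$. By Lemma \ref{base}, $B$ is projective. Pick a non-constant rational function $u$ on $B$, and put $u'=u\circ g$. Let $D$ be the sum of the polar divisors of $u\circ\pi$ and of $u'\circ\pi=(u\circ\pi)\circ f$. By Lemma \ref{key}, $X$ is projective and $D$ is big. In particular all our maps are rational.

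Let $\eta\colon Y\to X$ be a birational morphism from a projective manifold such that $\nu=\pi\circ\eta$ is a morphism. The zero divisor $E$ of $\eta^*\sigma^n$ is an effective canonical divisor of $Y$. It contains every prime divisor contracted by $\eta$, because the Jacobian of $\eta$ vanishes along such a divisor.

Let $U\subset B$ be a dense Zariski-open set on which $u$ and $u'$ are regular and over which $\nu$ is smooth. A component of $\eta^*D$ which is not contracted by $\eta$ is a pole of $u\circ\nu$ or of $u'\circ\nu$, so it does not meet $\nu^{-1}(U)$. Hence, for some integer $c\geq1$,
\begin{equation}
\label{comparison}
\eta^*D\leq cE\quad\text{on }\nu^{-1}(U).
\end{equation}
Since $D$ is big, the sections of some multiple $r\eta^*D$ embed a dense Zariski-open set $Y'\subset \nu^{-1}(U)\setminus E$ in a projective space. A general fibre $Y_b$ meets $Y'$. By \eqref{comparison}, these sections induce sections of $rcK_Y|_{Y_b}\cong rcK_{Y_b}$ which embed $Y'\cap Y_b$. So $|rcK_{Y_b}|$ is birational for general $b$.

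The Proposition now applies to $\eta^{-1}\circ f\circ\eta$. It shows that the generic orbit of $f$ is not Zariski-dense, which contradicts point (3).
\end{proof}

\begin{rem}
Nothing changes if the fibres of $\pi$ are allowed to be disconnected. Once $X$ and $B$ are known to be projective, replace $B$ by a smooth projective model of the algebraic closure of $\C(B)$ in $\C(X)$. This field is again preserved by $f^*$.
\end{rem}

\section{Invariant hypersurfaces}
\label{hypersurfaces}

The usual argument for periodic curves on surfaces (see \cite{Ca14}) works with $q$ in place of the intersection form.

\begin{proof}[Proof of the Main Theorem, point (2)]
Let $H_1,\dots,H_\ell$ be distinct periodic hypersurfaces, and choose $k\geq1$ such that $(f^k)^*H_i=H_i$ for all $i$.

Suppose that their classes are linearly dependent. Being integral, they satisfy a non-trivial relation with integer coefficients. Write it as $[D]=[D']$, where $D\neq0$ and $D'$ are effective combinations of the $H_i$ with no common component. The class $[D]$ is fixed by $(f^k)^*$, it is non-zero by (Q3), and $q(D)=q(D,D')\geq0$ by (Q2). This contradicts Lemma \ref{negative}.

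The classes $[H_i]$ thus span a space $W$ of dimension $\ell$. It does not contain $\theta$, because $(f^k)^*$ is the identity on $W$. By Lemma \ref{negative} and the equality $q(\theta)=0$, the space $W\oplus\R\theta$ lies in the hyperplane $\theta^\perp$ of $H^{1,1}(X,\R)$. Hence $\ell+1\leq b_2(X)-3$.
\end{proof}

\section{Appendix: Density of orbits in the projective case}
\label{appendix}

In the proof of point (1), the density of orbits is invoked only after $X$ has been shown to be projective. In that case it follows from Lemma \ref{key}(1) and the lemma below, so that primitivity does not depend on Theorem \ref{closures}. The statement is known (\cite{AC}, \cite{BGR}), and the proof is the classical Casoratian argument from the theory of difference equations.

\begin{lemma}
Let $f$ be a birational transformation of a projective manifold $M$. If every rational function $h$ with $h\circ f=h$ is constant, then the generic orbit of $f$ is Zariski-dense.
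\end{lemma}

\begin{proof}
Let $M_0\subset M$ be a dense affine open set, and let $u_1,u_2,\dots$ be a $\C$-basis of its ring of regular functions. Fix $k$, and let $W\subset\C(M)^k$ be the $\C(M)$-span of the rows
$$(u_1\circ f^j,\dots,u_k\circ f^j),\qquad j\geq0.$$
Composition with $f$ maps $W$ into itself, so it takes the reduced row echelon basis of $W$ to a reduced row echelon basis of $W$. Such a basis is unique. Its entries are therefore $f$-invariant, hence constant.

If $W$ were a proper subspace, it would thus be annihilated by a non-zero linear form with constant coefficients, and the row $j=0$ would give a linear relation among the $u_i$ over $\C$. So some $k\times k$ minor $\Delta_k\in\C(M)$ of these rows is non-zero.

The orbit of a very general point $x$ is well defined and contained in $M_0$, and $\Delta_k(x)\neq0$ for all $k$. Then no non-zero regular function on $M_0$ vanishes on this orbit.
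\end{proof}

\end{document}
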